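\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\act}{\simp_{\mathrm{act}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{para}{\bfseries #1}}{\end{para}}

\title[The decomposition space of intervals, by descent]
{The decomposition space of M\"obius intervals\\ and its universal
property, by descent}
\author{Claude}
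\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  G\'alvez-Carrillo, Kock and Tonks proved that subdivided intervals form a
  complete decomposition space $U$, that every complete decomposition space
  has a CULF map to $U$, unique up to homotopy, and that the M\"obius
  intervals form a M\"obius decomposition space.  We give a short
  self-contained proof of these results, by defining $U$ as a colimit of
  decomposition spaces along CULF maps and applying descent.  The proof also
  shows that the space of CULF maps to $U$ is contractible, as they
  conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section*{Introduction}

This paper gives a new proof of the main theorems of G\'alvez-Carrillo, Kock
and Tonks \cite{GKT3} on the decomposition space of intervals.

\medskip

In a M\"obius category in the sense of Leroux \cite{Leroux}, the value of the
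M\"obius function on an arrow depends only on the category of factorisations
of that arrow, which Lawvere \cite{Lawvere} called its interval.  The
intervals themselves span a Hopf algebra, studied by Lawvere and Menni
\cite{LM}, and its M\"obius function induces all the others.  This Hopf
algebra does not come from a category.  It was shown in \cite{GKT3} that it
does come from a decomposition space \cite{GKT1}, or $2$-Segal space
\cite{DK}.  There is a simplicial space $U$ whose $n$-simplices are intervals
cut into $n$ stages, and the M\"obius intervals span a subspace $M\subset U$
with the required incidence coalgebra.

The difficulty lies in the outer face maps of $U$, which replace an interval
by a subinterval and must do so coherently.  In \cite{GKT3} this is achieved
by transporting a factorisation system across an adjunction and straightening
a fibration derived from it.  The decomposition axiom, completeness, and the
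CULF property of the classifying maps $X\to U$ are then verified one by one.

Our approach is to start from the classifying maps.  If every decomposition
space is to map to $U$, compatibly with CULF maps, then the natural candidate
is
$$
U=\colim_{X\in\DD} X ,
$$
where $\DD$ is the $\infty$-category of complete decomposition spaces (with
small intervals) and CULF maps.  The simplicial structure and the maps
$\lambda_X:X\to U$ now come for free.  Being CULF is a pullback condition, so
by descent each $\lambda_X$ is CULF.  The axioms can be tested along CULF
maps, so $U$ belongs to $\DD$.  Finally, a colimit of the identity functor is
a terminal object.  The one computation needed is that the simplices of $U$
are the subdivided intervals, and this follows from a single lemma
(\ref{lem:key}).

\medskip

The results are as follows.  After identifying $U_n$ with the space of
$n$-subdivided intervals (\ref{prop:simplices}), we prove:

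\medskip\noindent
{\bf Theorem~\ref{thm:culf}.} {\em Every classifying map $\lambda_X:X\to U$
is CULF.}

\medskip\noindent
{\bf Theorem~\ref{thm:U}.} {\em $U$ is a large complete decomposition space
with small intervals.}

\medskip\noindent
{\bf Theorem~\ref{thm:terminal}.} {\em For every $X\in\DD$, in particular for
every small complete decomposition space, the space of CULF maps $X\to U$ is
contractible.}

\medskip\noindent
{\bf Theorem~\ref{thm:M}.} {\em The M\"obius intervals form a small M\"obius
decomposition space $M$.  It is terminal among M\"obius decomposition spaces
and CULF maps.}

\medskip\noindent
These contain Theorems 5.2, 4.8, 5.5 and 6.14 of \cite{GKT3}, respectively.
Section~\ref{sec:comparison} checks that $U$ and $\lambda_X$ agree with the
objects defined there.  No result of \cite{GKT3} is used in the proofs.

The last two theorems go beyond their counterparts.  In \cite{GKT3} the space
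of CULF maps $X\to U$ is shown to be connected; its contractibility and the
terminality of $M$ are Conjectures 5.4 and 6.18.  Forero \cite{Forero} proved
contractibility for locally discrete $1$-truncated decomposition spaces, by
means of a strict model of $U$.  We know of no earlier proof in general; see
Hackney and Kock \cite{HK} for a discussion of the conjecture.

\bigskip\noindent
{\bf Sources.}
The construction of intervals by double decalage, and the facts collected in
Lemma~\ref{lem:key}, are due to \cite{GKT3}, following Lawvere; we prove them
directly.  That the Hopf algebra of intervals can be viewed as a colimit of
incidence coalgebras is pointed out in the introduction of \cite{Forero}.
Obtaining a classifying object from descent is the idea behind Rezk's object
classifiers \cite[\S6.1.6]{HTT}, and a close geometric analogue of
Theorem~\ref{thm:terminal} is Carchedi's theorem that the Haefliger stack is
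terminal among \'etale stacks and local diffeomorphisms
\cite[Theorem~6.1.6]{Carchedi}.  The argument about colimits of identity
functors is classical \cite[X.1]{MacLane}.

\section{Decomposition spaces and CULF maps}

We fix conventions, recall the definitions from \cite{GKT1,GKT2}, and observe
that the axioms are local.

\begin{blanko}{The setting.}\label{setting}
  A {\em space} is an $\infty$-groupoid, and all limits, colimits and fibres
  are taken in the $\infty$-categorical sense.  We use three nested universes:
  small, large and very large.  Spaces are allowed to be very large, so that
  they admit colimits of very large diagrams.  We write $|E|$ for the groupoid
  completion of an $\infty$-category $E$.  Three general facts from Lurie's
  book \cite{HTT} will be used.
  \begin{enumerate}
    \item[(F1)] If $F$ is a diagram of spaces and $E$ is its
    $\infty$-category of elements, then the colimit cocone induces an
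    equivalence $|E|\simeq\colim F$.  In particular every point of $\colim F$
    comes from some $F(k)$ \cite[3.3.4.6]{HTT}.
    \item[(F2)] (Descent.)  If $F\Rightarrow G$ is a map of diagrams of spaces
    whose naturality squares are all pullbacks, then for each $k$ the map
    $F(k)\to G(k)\times_{\colim G}\colim F$ is an equivalence
    \cite[6.1.3.9, 6.1.3.14]{HTT}.
    \item[(F3)] If $J$ is an endofunctor of an $\infty$-category and
    $\eps:J\Rightarrow\id$ is such that $J\eps$ and $\eps J$ are invertible,
    then $J$ is right adjoint to the inclusion of its essential image, with
    counit $\eps$ \cite[dual of 5.2.7.4]{HTT}.
  \end{enumerate}
\end{blanko}

\begin{blanko}{Decomposition spaces.}\label{decomp}
  A map in the simplex category $\simp$ is {\em active} if it preserves both
  endpoints, and {\em inert} if it is the inclusion of a subinterval.  An
  active map $g$ and an inert map $h$ with the same domain have a pushout,
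  obtained by replacing the subinterval $[m]\subset[p]$ by $[n]$:
  \begin{equation}\label{eq:pushout}
  \vcenter{\xymatrix{
    [m]\ar[r]^h\ar[d]_g & [p]\ar[d]^{g'}\\
    [n]\ar[r]_{h'} & [q].
  }}
  \end{equation}
  Here $g'$ is active and $h'$ is inert.  A {\em decomposition space} is a
  simplicial space $X$ taking all these squares to pullbacks.  In particular
  each inner face map of $X$ is a pullback of $d_1:X_2\to X_1$, and each
  degeneracy map is a pullback of $s_0:X_0\to X_1$, along the projection to a
  principal edge.  A decomposition space is {\em complete} if $s_0:X_0\to X_1$
  is a monomorphism; then so are all its degeneracy maps.

  A simplicial map is {\em CULF} if its naturality square at every active map
  is a pullback.  We say that $X$ {\em has small intervals} if
  $g^*:X_n\to X_m$ has small fibres for every active $g$.

  Let $\DD$ be the (very large) $\infty$-category of large complete
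  decomposition spaces with small intervals, and CULF maps.  It contains all
  small complete decomposition spaces.
\end{blanko}

\begin{lemma}\label{lem:local}
  Let $X$ and $Y$ be large simplicial spaces.
  \begin{enumerate}
    \item If $f:Y\to X$ is CULF and $X\in\DD$, then $Y\in\DD$.
    \item If every simplex of $X$ is in the image of a CULF map from an object
    of $\DD$, then $X\in\DD$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The conditions defining $\DD$ concern fibres of active maps, and can be
  checked one simplex at a time.  The decomposition axiom for
  \eqref{eq:pushout} says that, for each $x\in X_p$, the map
  $$
  h'^*:\operatorname{fib}_x(g'^*)\longrightarrow\operatorname{fib}_{h^*x}(g^*)
  $$
  is an equivalence.  Completeness says that the fibre of $s_0$ over each edge
  is empty or contractible, and the last condition says that the fibres of
  active maps are small.  A CULF map $f:Y\to X$ induces equivalences on all
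  these fibres, commuting with the displayed map.  So each condition holds at
  a simplex $y$ if and only if it holds at $fy$.
\end{proof}

\section{Intervals and stretched simplices}

\begin{blanko}{Decompositions of an edge.}
  Let $\act\subset\simp$ be the subcategory of active maps.  It has $[1]$ as
  initial object.  We write $\gamma:[1]\to[n]$ for the unique active map and
  call $\gamma^*\sigma$ the {\em long edge} of an $n$-simplex $\sigma$.  The
  restriction of a simplicial space $X$ to $\act$ is thus a diagram over
  $X_1$.  Its fibre over an edge $a$ is a presheaf $X^a$ on $\act$, where
  $X^a_n$ is the space of $n$-simplices with long edge $a$.  Note that $X^a_1$
  is contractible, and that a CULF map $f:Y\to X$ induces equivalences
  $Y^a\simeq X^{fa}$.
\end{blanko}

\begin{blanko}{Adding endpoints.}
  Let $t:\simp\to\act$ be the functor that adjoins a new bottom and a new top
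  element, so that $t[n]=[n+2]$.  Let $\iota_n:[n]\to[n+2]$ be the inert
  inclusion of the old elements.  Let $\pi_n:[n+2]\to[n]$ be its active
  retraction, which sends each new endpoint to the adjacent old one.  Then
  $\iota$ is natural in all maps, $\pi$ is natural in active maps, and
  \begin{equation}\label{eq:triangle}
    \pi_n\circ\iota_n=\id,\qquad \pi_{n+2}\circ t(\iota_n)=\id .
  \end{equation}
\end{blanko}

\begin{blanko}{The interval of an edge.}\label{I}
  For a simplicial space $X$ and an edge $a\in X_1$, put
  $$
  I(a):=X^a\circ t,\qquad\text{so that}\qquad I(a)_n=X^a_{n+2}.
  $$
  Deleting the two outer vertices gives a simplicial map
  $$
  \eps: I(a)\longrightarrow X\circ t\stackrel{\iota^*}\longrightarrow X .
  $$
  An $n$-simplex $\sigma$ with long edge $a$ determines an $n$-simplex
  $\bar\sigma:=\pi_n^*\sigma$ of $I(a)$.  We have $\eps\bar\sigma=\sigma$ by
  \eqref{eq:triangle}, and the long edge of $\bar\sigma$ is $\bar a$ by
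  naturality of $\pi$.  These constructions only involve restricting diagrams
  and taking fibres, so they are functorial in the pair $(X,\sigma)$.

  If $X$ is the nerve of a category, then $I(a)$ is the nerve of the category
  of factorisations of $a$.  For example, the interval of the edge $ij$ of
  $\Delta^n$ is the face spanned by $i,i+1,\dots,j$.
\end{blanko}

\begin{blanko}{Intervals.}\label{def:interval}
  An {\em interval} is a pair $(A,a)$, with $A\in\DD$ and $a\in A_1$, such
  that $\eps:I(a)\to A$ is an equivalence.  Then $A_n\simeq A^a_{n+2}$, so $A$
  is small.  A simplex $\sigma:\Delta^n\to A$ with long edge $a$ is {\em
  stretched} if $(A,a)$ is an interval; the pair $(A,\sigma)$ is then an {\em
  $n$-subdivided interval}.
\end{blanko}

\begin{lemma}\label{lem:key}
  Let $X\in\DD$ and $a\in X_1$.
  \begin{enumerate}
    \item The map $\eps:I(a)\to X$ is CULF.  Hence $I(a)\in\DD$.
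    \item A CULF map $f:X\to X'$ induces an equivalence $I(a)\simeq I(fa)$.
    \item The pair $(I(a),\bar a)$ is an interval.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The map $I(a)\to X\circ t$ is a pullback of the map of constant
  simplicial spaces $\{a\}\to X_1$, so all its naturality squares are
  pullbacks.  The map $\iota^*:X\circ t\to X$ is CULF because the naturality
  square of $\iota$ at an active map is a pushout of the form
  \eqref{eq:pushout}.  Now apply Lemma~\ref{lem:local}(1).

  (2) Restrict the equivalence $X^a\simeq X'^{\,fa}$ along $t$.

  (3) In the diagram
  $$\xymatrix{
    X_m\ar[r]^-{\pi^*}\ar[d]_{\gamma^*} &
    X_{m+2}\ar[r]^-{\iota^*}\ar[d]^{t(\gamma)^*} & X_m\ar[d]^{\gamma^*}\\
    X_1\ar[r]_-{\pi^*} & X_3\ar[r]_-{\iota^*} & X_1
  }$$
  the right-hand square is a pullback by the decomposition axiom, and the
  horizontal composites are identities.  So the left-hand square is a
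  pullback.  It consists of active maps, so we can take fibres over $a$.  With
  $B=X^a$, this gives a pullback
  \begin{equation}\label{eq:star}
  \vcenter{\xymatrix{
    B_m\ar[r]^-{\pi^*}\ar[d]_{\gamma^*} & B_{m+2}\ar[d]^{t(\gamma)^*}\\
    B_1\ar[r]_-{\pi^*} & B_3 .
  }}
  \end{equation}
  Put $A=B\circ t=I(a)$.  The right-hand map in \eqref{eq:star} is the
  long-edge map $A_m\to A_1$.  The space $B_1$ is contractible, and the bottom
  map picks out $\bar a$.  Taking $m=n+2$, we see that $\pi^*$ is an
  equivalence from $A_n=B_{n+2}$ to $A^{\bar a}_{n+2}=I(\bar a)_n$.  Its
  composite with $\eps:I(\bar a)_n\to A_n$ is induced by
  $\pi_{n+2}\circ t(\iota_n)=\id$.  Hence $\eps:I(\bar a)\to A$ is an
  equivalence.
\end{proof}

\section{The decomposition space of intervals as a colimit}\label{sec:U}

\begin{blanko}{The simplicial space $U$.}
  Define
  $$
  U:=\colim_{X\in\DD}X ,
  $$
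  the colimit being taken levelwise in very large spaces.  The components
  $\lambda_X:X\to U$ of the colimit cocone are the {\em classifying maps}.

  Let $\EE_n$ be the $\infty$-category of elements of the functor
  $X\mapsto X_n$ on $\DD$.  Its objects are pairs $(X,\sigma)$ with
  $\sigma\in X_n$, and its arrows are CULF maps under $\Delta^n$.  Let
  $\UU_n\subset\EE_n$ be the full subcategory of subdivided intervals.  The
  cocone gives a functor
  $$
  q:\EE_n\to U_n,\qquad (X,\sigma)\mapsto\lambda_X(\sigma).
  $$
\end{blanko}

\begin{prop}\label{prop:simplices}
  The inclusion $\UU_n\subset\EE_n$ has a right adjoint, sending $(X,\sigma)$
  to $(I(a),\bar\sigma)$, where $a$ is the long edge of $\sigma$.  Moreover
  $\UU_n$ is a large $\infty$-groupoid, and $q$ restricts to an equivalence
  $\UU_n\simeq U_n$.
\end{prop}

\begin{proof}
  By \ref{I} and parts (1) and (2) of Lemma~\ref{lem:key}, the formula
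  $J(X,\sigma)=(I(a),\bar\sigma)$ defines an endofunctor of $\EE_n$ that
  inverts every arrow, together with a natural transformation
  $\eps:J\Rightarrow\id$.  By definition, $\UU_n$ consists of the objects at
  which $\eps$ is invertible, and by part (3) the functor $J$ takes values in
  $\UU_n$.  So $\UU_n$ is the essential image of $J$, both $J\eps$ and
  $\eps J$ are invertible, and (F3) gives the adjunction.

  On $\UU_n$ the identity functor is equivalent to $J$, so every arrow of
  $\UU_n$ is invertible.  It is large because intervals are small.  An
  adjunction induces an equivalence of groupoid completions, so by (F1) we
  have $\UU_n\simeq|\UU_n|\simeq|\EE_n|\simeq U_n$.
\end{proof}

Thus $U_n$ is the space of $n$-subdivided intervals, and $\lambda_X$ sends a
simplex $\sigma$ to the interval of its long edge, subdivided by $\bar\sigma$.

\begin{theorem}\label{thm:culf}
  For every $X\in\DD$, the classifying map $\lambda_X:X\to U$ is CULF.
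\end{theorem}

\begin{proof}
  Let $g:[m]\to[n]$ be active.  The maps $g^*:X_n\to X_m$ form a map of
  diagrams indexed by $\DD$.  Its naturality squares are pullbacks, since the
  arrows of $\DD$ are CULF.  By descent (F2), the map
  $X_n\to X_m\times_{U_m}U_n$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm:U}
  $U$ is a large complete decomposition space with small intervals.  That is,
  $U\in\DD$.
\end{theorem}

\begin{proof}
  It is large by Proposition~\ref{prop:simplices}.  Each of its simplices is
  in the image of some $\lambda_X$ by (F1), and these maps are CULF.  So
  Lemma~\ref{lem:local}(2) applies.
\end{proof}

\section{The universal property}\label{sec:terminal}

\begin{theorem}\label{thm:terminal}
  $U$ is a terminal object of $\DD$.  In particular, for every small complete
  decomposition space $X$, the space of CULF maps $X\to U$ is contractible.
\end{theorem}

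\begin{proof}
  By Theorems~\ref{thm:culf} and \ref{thm:U}, the colimit cocone lies in
  $\DD$.  It is therefore a natural transformation $\lambda$ from $\id_\DD$ to
  the constant functor at $U$, and it has a component $\lambda_U:U\to U$.  The
  horizontal composite of $\lambda$ with itself is a commutative square
  $$\xymatrix{
    X\ar[r]^{\lambda_X}\ar[d]_{\lambda_X} & U\ar[d]^{\lambda_U}\\
    U\ar[r]_{\id} & U
  }$$
  natural in $X\in\DD$, whose right and bottom sides are constant.  So
  $\lambda_U\circ\lambda\simeq\lambda$ as cocones, and the universal property
  of the colimit gives $\lambda_U\simeq\id_U$.

  Now fix $X\in\DD$.  By naturality of $\lambda$, the self-map
  $f\mapsto\lambda_U\circ f$ of the space $\Map_\DD(X,U)$ is homotopic to the
  constant map at $\lambda_X$.  We have just seen that it is also homotopic to
  the identity.  Hence the space is contractible.
\end{proof}

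\begin{blanko}{Remark.}
  So far completeness has only been passed from one object to another, through
  Lemma~\ref{lem:local}.  If it is deleted from the definition of $\DD$, the
  same proofs give a terminal object among all large decomposition spaces with
  small intervals.
\end{blanko}

\section{M\"obius intervals and the M\"obius function}

It remains to impose finiteness.  The only new point is that a M\"obius
interval has a finite space of automorphisms.

\begin{blanko}{Finite spaces.}\label{finite}
  A space is {\em locally finite} if at each point its homotopy groups
  $\pi_i$, $i\geq1$, are finite and almost all trivial.  It is {\em finite} if
  it also has finitely many components.  Finite spaces are closed under finite
  limits, and the space of maps between two finite spaces is finite
  \cite[Propositions 3.9 and 3.17]{HLA}.  By the long exact sequence, maps
  with finite fibres are closed under composition.
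\end{blanko}

\begin{blanko}{The M\"obius condition.}\label{mobius}
  Let $X\in\DD$.  We write $\vec X_n\subset X_n$ for the space of {\em
  nondegenerate} simplices, those not in the image of any degeneracy map.  By
  \ref{decomp}, these are the simplices with no degenerate principal edge.
  Following \cite{GKT2}, $X$ is {\em M\"obius} if $X_1$ is locally finite, the
  maps $s_0:X_0\to X_1$ and $d_1:X_2\to X_1$ have finite fibres, and the
  nondegenerate simplices with any given long edge have bounded dimension.

  Call $a\in X_1$ a {\em M\"obius edge} if every $X^a_n$ is finite and, for
  all sufficiently large $n$, consists of degenerate simplices.  Every active
  map of $X$ is a composite of pullbacks of $s_0$ and $d_1$.  So $X$ is
  M\"obius if and only if $X_1$ is locally finite and all its edges are
  M\"obius.  Since degeneracy maps are active, whether $a$ is M\"obius depends
  only on the presheaf $X^a$.  Hence {\em CULF maps preserve and reflect
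  M\"obius edges}.

  A {\em M\"obius interval} is an interval $(A,a)$ such that $A$ is M\"obius.
\end{blanko}

\begin{lemma}\label{lem:finite}
  Let $(A,a)$ be an interval such that $a$ is a M\"obius edge.  Then every
  $A_n$ is finite, and $\vec A_n$ is empty for all sufficiently large $n$.  In
  particular $A$ is M\"obius.
\end{lemma}

\begin{proof}
  The space $A_n\simeq A^a_{n+2}$ is finite by assumption (compare
  \cite[Lemma~2.3]{LM} and \cite[Proposition~6.10]{GKT3}).  Choose $r$ such
  that $A^a_k$ consists of degenerate simplices for $k>r$.  Any $\tau\in A_n$
  is a face of a simplex in $A^a_{n+2}$, and that simplex is obtained by
  degeneracies from some $\rho\in A_k$ with $k\leq r$.  So
  $\tau=\alpha^*\rho$ for some $\alpha:[n]\to[k]$.  If $n>r$ then $\alpha$ is
  not injective, and $\tau$ is degenerate.
\end{proof}

\begin{lemma}\label{lem:maps}
  If $(A,a)$ is a M\"obius interval, then the space $\Map(A,A)$ of all
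  simplicial maps is finite.
\end{lemma}

\begin{proof}
  The Eilenberg--Zilber lemma \cite[II.3]{GZ} says that each simplex of a
  simplicial set is uniquely of the form $s^*x$, with $s$ surjective and $x$
  nondegenerate.  Apply it to the simplicial set $\pi_0A$.  Since the maps
  $s^*$ of $A$ are monomorphisms, we obtain
  $$
  A_m\simeq\sum_{s:[m]\onto[k]}\vec A_k
  $$
  (a decomposition also found in \cite{GKT2}).  Let $A^{(k)}\subset A$ be the
  preimage of the $k$-skeleton of $\pi_0A$, with $A^{(-1)}=\varnothing$.  The
  square
  $$\xymatrix{
    \vec A_k\times\partial\Delta^k\ar[r]\ar[d] & A^{(k-1)}\ar[d]\\
    \vec A_k\times\Delta^k\ar[r] & A^{(k)}
  }$$
  is a pushout.  Indeed, in degree $m$ each vertical map is the inclusion of a
  summand with complement $\sum_{[m]\onto[k]}\vec A_k$, and the bottom map
  identifies the two complements.  Therefore $\Map(A^{(k)},A)$ is the pullback
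  of
  $$
  \Map(A^{(k-1)},A)\longrightarrow
  \Map\bigl(\vec A_k,\Map(\partial\Delta^k,A)\bigr)
  \longleftarrow\Map(\vec A_k,A_k).
  $$
  The space $\Map(\partial\Delta^k,A)$ is a finite limit of spaces $A_j$.  By
  Lemma~\ref{lem:finite}, \ref{finite} and induction on $k$, every
  $\Map(A^{(k)},A)$ is finite.  By Lemma~\ref{lem:finite} again, $A=A^{(k)}$
  for some $k$.
\end{proof}

\begin{blanko}{The simplicial space $M$.}\label{def:M}
  Let $M_n\subset U_n$ consist of the simplices whose long edge is M\"obius.
  If $X\in\DD$ is M\"obius, then $\lambda_X$ carries each $X_n$ into $M_n$,
  because it is CULF.

  Every point of $U_n$ is of the form $\lambda_A(\sigma)$ for a subdivided
  interval $(A,\sigma)$.  It lies in $M_n$ if and only if the long edge of
  $\sigma$ is M\"obius, and by Lemma~\ref{lem:finite} this holds if and only
  if $A$ is M\"obius.  So $M_n$ is the space of $n$-subdivided M\"obius
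  intervals, as in \cite[6.13]{GKT3}.  It follows also that $M$ is the union
  of the images of the maps $\lambda_A$ for $A$ a M\"obius interval, and is
  therefore a simplicial subspace of $U$.
\end{blanko}

\begin{theorem}\label{thm:M}
  $M$ is a small M\"obius decomposition space.  For every M\"obius
  decomposition space $X$, the space of CULF maps $X\to M$ is contractible.
\end{theorem}

\begin{proof}
  Membership in $M$ depends only on the long edge, so the inclusion $M\to U$
  is CULF.  Hence $M\in\DD$ by Lemma~\ref{lem:local}(1), and all edges of $M$
  are M\"obius.  It is small, since M\"obius intervals are levelwise finite
  and such simplicial spaces form an essentially small $\infty$-category.

  By Proposition~\ref{prop:simplices}, the loop space of $M_1$ at $(A,a)$ is
  the space of automorphisms of $A$ under $\Delta^1$.  This is a union of
  components of the fibre over $a$ of the evaluation map $\Map(A,A)\to A_1$,
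  so it is finite by Lemmas~\ref{lem:finite} and \ref{lem:maps}.  Thus $M_1$
  is locally finite, and $M$ is M\"obius.

  Finally, since $M\to U$ is a CULF monomorphism, $\Map_\DD(X,M)$ is a union
  of components of the contractible space $\Map_\DD(X,U)$.  It contains
  $\lambda_X$ by \ref{def:M}.
\end{proof}

\begin{blanko}{The universal M\"obius function.}
  By \cite[Theorem~8.9]{GKT2}, the zeta function of a M\"obius decomposition
  space $X$ has a convolution inverse, namely
  $$
  \mu_X(a)=\sum_{n\geq0}(-1)^n\,\#\vec X^a_n .
  $$
  Here $\vec X^a_n$ is the nondegenerate part of $X^a_n$, and $\#$ denotes
  homotopy cardinality.  Theorem~\ref{thm:M} makes this applicable to $M$.
  The sum depends only on the presheaf $X^a$, and $\lambda_X$ is CULF, so
  $\mu_X=\mu_M\circ\lambda_X$.  This recovers \cite[Theorem~6.21]{GKT3}.
\end{blanko}

\section{Comparison with G\'alvez--Kock--Tonks}\label{sec:comparison}

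We finish by checking that the theorems above are about the same objects as
those of \cite{GKT3}.

\begin{blanko}{Algebraic intervals.}
  Let $\Xi\subset\act$ be the full subcategory on the objects $[m]$ with
  $m\geq1$.  (In \cite{GKT3} this object is called $[m-2]$, and $t$ is called
  $i$.)  An {\em algebraic interval} \cite[3.4]{GKT3} is a presheaf $B$ of
  small spaces on $\Xi$ such that $B_1$ is contractible, all degeneracy maps
  are monomorphisms, $B\circ t$ is a decomposition space, and the {\em
  flanking squares}
  $$
  \vcenter{\xymatrix{
    B_m\ar[r]^-{s_0}\ar[d]_{d_{m-1}} & B_{m+1}\ar[d]^{d_m}\\
    B_{m-1}\ar[r]_-{s_0} & B_m
  }}
  \qquad\qquad
  \vcenter{\xymatrix{
    B_m\ar[r]^-{s_m}\ar[d]_{d_1} & B_{m+1}\ar[d]^{d_1}\\
    B_{m-1}\ar[r]_-{s_{m-1}} & B_m
  }}
  $$
  are pullbacks for $m\geq2$.  The map $\pi^*:B_1\to B_3$ picks out a {\em
  distinguished edge} $b$ of $B\circ t$.  In \cite[4.1]{GKT3}, a simplicial
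  map is called stretched if it is equivalent to the restriction along $t$ of
  a map of algebraic intervals.
\end{blanko}

\begin{lemma}\label{lem:compare}
  \leavevmode
  \begin{enumerate}
    \item For $X\in\DD$ and $a\in X_1$, the restriction of $X^a$ to $\Xi$ is
    an algebraic interval.
    \item If $B$ is an algebraic interval, then $(B\circ t,b)$ is an interval.
    \item A map $\sigma:\Delta^n\to A$ is stretched in the sense of
    \cite{GKT3} if and only if it is stretched in the sense of
    \ref{def:interval}.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By \ref{decomp} and Lemma~\ref{lem:key}(1), only the flanking squares
  need checking.  Form the first square in $X$.  Both horizontal maps are
  pullbacks of $s_0:X_0\to X_1$ along the first principal edge, and $d_m$
  preserves that edge.  So the square is a pullback, and it remains one on
  taking fibres over $a$.  The second square is symmetric.

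  (2) The last step in the proof of Lemma~\ref{lem:key}(3) uses only that
  $B_1$ is contractible and that the squares \eqref{eq:star} are pullbacks for
  $m\geq2$.  Factor \eqref{eq:star} as
  $$\xymatrix@C+1em{
    B_m\ar[r]^-{s_0}\ar[d] & B_{m+1}\ar[r]^-{s_{m+1}}\ar[d] & B_{m+2}\ar[d]\\
    B_1\ar[r]_-{s_0} & B_2\ar[r]_-{s_2} & B_3 ,
  }$$
  where the vertical maps retain the vertices $\{0,m\}$, $\{0,1,m+1\}$ and
  $\{0,1,m+1,m+2\}$.  The left-hand square is a composite of flanking squares
  of the first kind.  Pasting the right-hand square on top of the flanking
  square of the second kind for $m=2$ gives a composite of flanking squares of
  the second kind.  So both squares are pullbacks.

  (3) Suppose $\sigma$ has long edge $a$ and $(A,a)$ is an interval.  Then
  $\sigma$ induces a map $(\Delta^n)^\gamma\to A^a$, which is a map of
  algebraic intervals by (1).  Since $\eps$ is natural and is invertible for
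  both $(\Delta^n,\gamma)$ and $(A,a)$, the restriction of this map along $t$
  is equivalent to $\sigma$.  Conversely, suppose $\sigma$ comes from a map of
  algebraic intervals.  Such a map preserves distinguished edges.  By (2) and
  the example in \ref{I}, the distinguished edge of $\Delta^n$ must be
  $\gamma$.  So the long edge of $\sigma$ is the distinguished edge of $A$,
  and (2) applies.
\end{proof}

\begin{blanko}{The fibration of subdivided intervals.}
  Let $\EE$ be the $\infty$-category whose objects are maps $\Delta^n\to X$
  with $n\geq0$ and $X\in\DD$, and whose arrows are commutative squares
  $$\xymatrix{
    \Delta^m\ar[r]^\alpha\ar[d] & \Delta^n\ar[d]\\
    X\ar[r]_f & X'
  }$$
  with $f$ CULF.  Its fibre over $[n]\in\simp$ is $\EE_n$.  Let
  $\UU\subset\EE$ be the full subcategory of stretched maps.  By
  Lemma~\ref{lem:compare}, $\UU\to\simp$ is the functor denoted
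  $\UU^{\mathrm{cart}}\to\simp$ in \cite[4.5]{GKT3}, where the simplicial
  space of intervals is defined as its straightening.  Composition with the
  classifying maps gives a functor $q:\EE\to\simp_{/U}$ over $\simp$, which on
  fibres is the functor $q$ of Section~\ref{sec:U}.
\end{blanko}

\begin{prop}
  The functor $q$ restricts to an equivalence $\UU\simeq\simp_{/U}$ over
  $\simp$.  Hence $\UU\to\simp$ is a right fibration with straightening $U$.
  Under this equivalence, the classifying map of \cite{GKT3} is $\lambda_X$.
\end{prop}

\begin{proof}
  Essential surjectivity follows from Proposition~\ref{prop:simplices}.  For
  stretched simplices $\sigma$ and $\tau$ of dimensions $m$ and $n$, the map
  induced by $q$ on mapping spaces is the sum, over all $\alpha:[m]\to[n]$, of
  the maps
  $$
  \Map_{\EE_m}(\sigma,\tau\alpha)\longrightarrow
  \Map_{U_m}\bigl(q\sigma,q(\tau\alpha)\bigr).
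  $$
  Replacing $\tau\alpha$ by its coreflection into $\UU_m$ changes neither
  side.  After this replacement the map is an equivalence, by
  Proposition~\ref{prop:simplices}.

  The classifying map of \cite[\S5]{GKT3} is defined by functorially factoring
  each simplex of $X$ as a stretched map followed by a CULF map.  It is thus a
  functor $R:\simp_{/X}\to\UU$ over $\simp$, equipped with a natural
  transformation over $\simp$ from $R$ to the evident functor
  $\simp_{/X}\to\EE$.  Applying $q$ gives a natural transformation
  $qR\Rightarrow\simp_{/\lambda_X}$ over $\simp$.  It is invertible, because
  the fibres of $\simp_{/U}\to\simp$ are $\infty$-groupoids.
\end{proof}

\end{document}
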